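\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}

\title[The fibration theorem for quasi-lines]{A short proof of the fibration theorem for foliations defined by quasi-lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of quasi-lines on a projective manifold determines a foliation for each general base point. Bonavero and H\"oring showed that these foliations come from a rational fibration if they satisfy a symmetry condition and have a small singular locus. We give a short, self-contained proof of their theorem. Its main step retracts a general leaf onto a quasi-line, using a determinant of normal vector fields and the fact that two subspaces of more than half the ambient dimension must meet.
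\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Consider a complex projective manifold $X$ of dimension $n$. A smooth rational curve $l\subset X$ is called a quasi-line when its normal bundle is $\sO_{\PP^1}(1)^{\oplus n-1}$. Two general points of $X$ are then joined by a finite number $e(X,l)$ of deformations of $l$. When this number exceeds one, one may try to explain the excess by a fibration over a variety on which it equals one.

Ionescu and Voica \cite[Thm.~1.12]{IV03} proved that a divisor $D$ with $D\cdot l=1$ and $\dim|D|=k\geq1$ defines a rational fibration onto $\PP^k$ taking a deformation of $l$ to a line. Bonavero and H\"oring \cite{BH11} built on this result to obtain a fibration from the quasi-lines alone. Our purpose is to prove their theorem directly.

\subsection{Setup and main result}

For general points $x,y\in X$, let $F_{x,y}$ be the smallest subvariety through $y$ that contains all the deformations of $l$ joining $x$ to its general point. As $y$ varies, these subvarieties are the leaves of a foliation $\sF_x\subset T_X$ (see Section~\ref{construction}). We denote its singular locus by $\sF_x^{\sing}$ and set
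\[
r:=\operatorname{rk}\sF_x,\qquad c:=n-r,\qquad s:=\dim_x\sF_x^{\sing}.
\]

\begin{assumption}\label{symmetry}
We have $r<n$, and $F_{x,y}=F_{y,x}$ for general $x,y\in X$.
\end{assumption}

\begin{theorem}[{\cite[Thm.~1.6]{BH11}}]\label{main}
Suppose that Assumption~\ref{symmetry} holds. Take a general point $x\in X$ and a general leaf $\sL$ of $\sF_x$, and replace $l$ by a general deformation with $x\in l\subset\sL$.
\begin{enumerate}
\item[a)] If $s<r-1+\frac12(n-r)$, then $l$ is a section of a rational fibration $\varphi_\sL:(\sL,l)\dashrightarrow\PP^1$.
\item[b)] If $s=r-1$, then $\varphi_\sL$ is the restriction of a rational fibration $\varphi:(X,l)\dashrightarrow(Y,l')$, where $\dim Y=n-r+1$ and $l'\subset Y$ is a quasi-line with $e(Y,l')=1$. The leaf $\sL$ is the closure of $\varphi^{-1}(l')$.
\end{enumerate}
\end{theorem}

Here is the idea. The infinitesimal deformations of $\sL$ among all leaves form a vector space $V$ of dimension $2c$. Those that fix a general point $z\in\sL$ form a subspace $V_z$ of dimension $c$. The subspaces $V_t$ with $t\in l$ are pairwise transversal, and $V_z$ meets $c$ of them, counted with multiplicity. The bound on $s$ forces each of these intersections to have dimension greater than $c/2$. So $V_z$ meets only one $V_t$, and we put $\varphi_\sL(z):=t$.

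The proof in \cite{BH11}, the only earlier one known to us, starts with a discrepancy computation on a desingularised family of leaves. This gives a divisor of degree one on $l$. Rational connectedness shows that it moves in a linear system, the theorem of Ionescu and Voica gives a fibration, and an induction on the construction of the leaf shows that the base is a curve. The argument above replaces all of these steps. Since it yields a retraction onto $l$, it also shortens part b): we need neither relative Chow schemes, nor the criterion \cite[Lemma~4.1]{BH07}, nor a second foliation on $Y$.

No result of \cite{BH11} is assumed, but several ingredients come from there. These are the construction of $\sF_x$, the substance of Lemmas~\ref{birational} and~\ref{normal} (Remark~3.3 and Lemma~4.1 there), and the idea that in case b) the fibres are components of $\sF_x^{\sing}$, with $Y$ as their parameter space. Proposition~\ref{gap} is a linear-algebra counterpart of the estimate in \cite[Lemma~4.3]{BH11}. Studying a family through the zeros of its normal fields is the classical method of foci, see \cite{CC93}. In particular Lemma~\ref{foci} is well known for congruences of lines of order one \cite[Section~2]{DP04}.

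\subsection{Notation and basic definitions}

We work over $\C$, and varieties are integral. The words ``near'' and ``close to'' refer to the classical topology, other topological terms to the Zariski topology. A quasi-line in a singular variety must lie in the smooth locus.

A \emph{rational fibration} $(M,l)\dashrightarrow(Y,l')$ is a rational map to a normal projective variety that is defined along $l$, maps $l$ isomorphically onto $l'$, and becomes a surjective morphism with connected fibres after finitely many blow-ups with smooth centres disjoint from $l$. We allow relative dimension zero, which occurs for $r=1$.

We use the following standard facts.
\begin{enumerate}
\item[(Z)] \emph{Zariski's main theorem} \cite[III.9]{Mum}. A birational projective morphism from a variety to a manifold is an isomorphism over the complement of a closed set of codimension at least two. It is a local isomorphism at every point that is isolated in its fibre.
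\item[(H)] \emph{Hironaka's theorem} \cite{Hir64}. Let $U$ be a smooth dense open subset of a projective variety $M$. A morphism from $U$ to a projective variety extends to a manifold obtained from $M$ by blow-ups with smooth centres lying over $M\setminus U$.
\end{enumerate}
Recall also that a flat family over a variety has integral total space if its general fibre is integral.

The quasi-lines that are deformations of $l$ are parametrised by a manifold $\sH$ of dimension $2n-2$. From now on, a quasi-line in $X$ means a member of $\sH$. The map
\[
\ev:\Gamma:=\{(l,x,y)\mid l\in\sH,\ x,y\in l,\ x\neq y\}\longrightarrow X\times X
\]
is \'etale, since both sides are manifolds of dimension $2n$ and $H^0(l,N_{l/X}(-x-y))=0$. If $B\subset X\times X$ is closed of codimension at least two, we therefore have $\dim\ev^{-1}(B)\leq\dim\sH$. This gives:
\begin{enumerate}
\item[(G)] On a general quasi-line, only finitely many pairs of distinct points belong to $B$. In particular (take $B=A\times X$), a general quasi-line avoids any given closed set $A\subset X$ of codimension at least two.
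\end{enumerate}

\section{The foliations and their leaves}

\subsection{Construction of the foliations}\label{construction}

For completeness we recall the construction of \cite[Section~2]{BH11}, which is modelled on \cite{EKL95,HK03}. Choose a dense open set $\Omega\subset X\times X$ over which $\ev$ is finite, and let $\Omega_x\subset X$ be its fibre over $x$. Call a subvariety $M\subset X$ meeting $\Omega_x$ \emph{stable} if it contains every quasi-line joining $x$ to a point of $M\cap\Omega_x$.

Let $M$ be any subvariety meeting $\Omega_x$. Each irreducible component of $\ev^{-1}(\{x\}\times(M\cap\Omega_x))$ maps onto $M\cap\Omega_x$, so its quasi-lines sweep out a subvariety containing $M$. If $M$ is not stable, one of these subvarieties has larger dimension. Starting from a point $y\in\Omega_x$, we thus reach a stable subvariety $F_{x,y}$ in at most $n$ steps, and it lies in every stable subvariety through $y$.

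The variety $F_{x,y}$ is the closure of the set of points of $\Omega_x$ reached from $y$ by $n$ moves within $\Omega_x$ along quasi-lines through $x$. So for general $(x,y)$ it has a constant dimension $r$ and varies algebraically. For general $z\in F_{x,y}$ minimality gives $F_{x,z}\subset F_{x,y}$, and the dimensions agree. Hence, for general $(x,y)$:
\begin{enumerate}
\item[(F1)] $F_{x,y}$ contains every quasi-line through $x$ and $y$;
\item[(F2)] $F_{x,z}=F_{x,y}$ for general $z\in F_{x,y}$.
\end{enumerate}
By (F2) these varieties are tangent to a saturated subsheaf $\sF_x\subset T_X$ of rank $r$, and we call them its \emph{leaves}. The set $\sF_x^{\sing}$ is the locus where $\sF_x$ is not a subbundle. By uniqueness of local integral manifolds, two distinct leaves can meet only in $\sF_x^{\sing}$.

\subsection{First properties}

Assumption~\ref{symmetry} is in force from here on. Let $W$ be the closure of the set of points $[F_{x,y}]$, with $(x,y)$ general, in the Hilbert scheme of $X$. Write $\sL_w$ for the subscheme given by $w\in W$. The families
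\[
I:=\{(w,x)\mid x\in\sL_w\},\qquad J:=I\times_WI=\{(w,x,y)\mid x,y\in\sL_w\}
\]
are flat over $W$, hence they are varieties. Let $\eps:J\to X\times X$ be the projection.

\begin{lemma}\label{birational}
The morphism $\eps$ is birational, and $\dim W=2c$.
\end{lemma}

\begin{proof}
Let $\sL=F_{x,y}$ with $(x,y)$ general, and let $x',y'\in\sL$ be general. By (F2), symmetry, and (F2) again,
\[
\sL=F_{x,x'}=F_{x',x}=F_{x',y'}.
\]
So the rational section $(x,y)\mapsto([F_{x,y}],x,y)$ of $\eps$ has dense image. Thus $\eps$ is birational and $\dim W+2r=2n$.
\end{proof}

We can therefore fix a dense open set $I^0\subset I$ with the following properties. For $(w,x)\in I^0$, the point $x$ is general in $X$, the variety $\sL_w$ is a leaf of $\sF_x$ and is smooth at $x$, and $W$ is smooth at $w$.

Now take a general triple $(l,x,y)\in\Gamma$ and put $\sL=\sL_w:=F_{x,y}$. Then $l\subset\sL$ by (F1), and $(w,x,y)$ is a general point of $J$. This is the situation of Theorem~\ref{main}. We write $N$ for the normal bundle of the smooth locus $\sL^{\reg}$ in $X$.

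\begin{lemma}\label{normal}
The curve $l$ is a quasi-line in $\sL^{\reg}$, and $N|_l\simeq\sO_{\PP^1}(1)^{\oplus c}$.
\end{lemma}

\begin{proof}
By (Z), $\eps$ is an isomorphism over the complement of a closed set $B$ of codimension at least two. The fibre of $(X\times X)\setminus B\to W$ over $w$ is $(\sL\times\sL)\setminus B$, and it is smooth because $w$ is general. By (G), every $z\in l$ belongs to a pair $(z,z')\in(l\times l)\setminus B$. So $\sL$ is smooth at $z$.

As $\ev$ is \'etale, any small motion of $y$ in $\sL$ lifts to a deformation of $l$ fixing $x$. This deformation stays in $\sL$ by (F1) and (F2). Thus $N_{l/\sL}(-x)$ is generated at $y$ by global sections, and all the summands of $N_{l/\sL}$ have positive degree. A subbundle of $\sO_{\PP^1}(1)^{\oplus n-1}$ with this property is a direct summand, itself a sum of copies of $\sO_{\PP^1}(1)$. Both claims follow.
\end{proof}

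\section{A dichotomy for normal fields}

Let $(w,x)\in I^0$, $\sL=\sL_w$ and $V:=T_wW$. Each $v\in V$ is a first-order deformation of $\sL$, so it defines a section $z\mapsto v(z)$ of $N$. For $z\in\sL^{\reg}$ set
\[
V_z:=\{v\in V\mid v(z)=0\}.
\]
At $(w,x,z)$ the variety $J$ and the projection $J\to I$ are smooth. A tangent vector to $J$ there is a triple $(v,\xi,\zeta)\in V\times T_xX\times T_zX$ such that $\xi$ and $\zeta$ have normal components $v(x)$ and $v(z)$. Consequently
\begin{equation}\label{kernel}
\ker d\eps_{(w,x,z)}=V_x\cap V_z.
\end{equation}

\begin{lemma}\label{foci}
For $(w,x)\in I^0$ and $z\in\sL^{\reg}$, we have $z\in\sF_x^{\sing}$ if and only if $V_x\cap V_z\neq0$.
\end{lemma}

\begin{proof}
If $V_x\cap V_z=0$, then $\eps$ is a local isomorphism at $(w,x,z)$. It identifies the leaves of $\sF_x$ near $z$ with fibres of the submersion $J\to I$, so $\sF_x$ is regular at $z$.

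Otherwise $(w,x,z)$ is not isolated in its fibre, by (Z). So $x,z\in\sL_{w'}$ for some $w'\neq w$ with $(w',x)\in I^0$, and two leaves of $\sF_x$ meet at $z$.
\end{proof}

\begin{proposition}\label{gap}
Let $(w,x)\in I$ be general. For all $t,z\in\sL$ close to $x$,
\[
\text{either}\quad V_t\cap V_z=0\quad\text{or}\quad\dim(V_t\cap V_z)\geq n-1-s.
\]
\end{proposition}

\begin{proof}
Let $R$ be the ramification divisor of $\eps$ on the manifold $I^0\times_WI^0$, and let $S$ be the closure of $\eps(R)$. Over a general point $x$ of the first factor, the fibre of $S$ is the closure of the fibre of $\eps(R)$, so it lies in $\sF_x^{\sing}$ by Lemma~\ref{foci}. Hence $\dim_{(x,x)}S\leq n+s$.

If $t,z$ are close to $x$ and $V_t\cap V_z\neq0$, then $(w,t,z)$ lies on a component $R'$ of $R$ passing through $(w,x,x)$. This is a hypersurface with $\dim\eps(R')\leq n+s$. So $d\eps$ has rank at most $n+s+1$ at a general point of $R'$, and therefore at every point of $R'$. Since $\dim J=2n$, we conclude by \eqref{kernel}.
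\end{proof}

\section{The main result}

We keep the general triple $(l,x,y)$ and the leaf $\sL=\sL_w$ of Lemma~\ref{normal}.

\subsection{Structure of the general leaf}

The hypothesis of Theorem~\ref{main}\,a) can be rewritten as $n-1-s>c/2$.

\begin{proposition}\label{retraction}
Suppose that $n-1-s>c/2$. Then there are an open set $U\subset\sL^{\reg}$ containing $l$ and a morphism $\varphi_\sL:U\to l$ that is the identity on $l$. Its fibres are, as sets,
\[
\varphi_\sL^{-1}(t)=\{z\in U\mid V_t\cap V_z\neq0\}.
\]
\end{proposition}

\begin{proof}
We have $V_x\cap V_y=0$ by Lemma~\ref{birational} and \eqref{kernel}, so $V$ injects into $H^0(l,N|_l)$. A non-zero section of $\sO_{\PP^1}(1)^{\oplus c}$ vanishes at most once. Hence
\begin{equation}\label{transversal}
V_t\cap V_{t'}=0\qquad\text{for all distinct }t,t'\in l.
\end{equation}
Since $\dim V=2c$, we can form the determinant
\[
\delta(t,z):=\det(V\to N_t\oplus N_z),\qquad(t,z)\in l\times\sL^{\reg}.
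\]
It is a section of $\sO_l(c)\boxtimes\det N$, and it vanishes exactly where $V_t\cap V_z\neq0$. Let $U$ be the open set of those $z$ for which $\delta(\cdot,z)$ is not identically zero. For $z\in U$ the map $V\to N_z$ is onto, so $\dim V_z=c$. Taking the divisor of $\delta(\cdot,z)$ defines a morphism
\[
\mu:U\to|\sO_l(c)|\simeq\PP^c.
\]
By \eqref{transversal} we have $l\subset U$ and $\mu(t)=c\,[t]$ for $t\in l$.

Let $z\in U$ be close to $x$. Then all the points of the divisor $\mu(z)$ are close to $x$. If $t$ and $t'$ are two of them, Proposition~\ref{gap} shows that $V_t\cap V_z$ and $V_{t'}\cap V_z$ have dimension greater than $c/2$. These subspaces of $V_z$ therefore have a non-zero vector in common, and $t=t'$ by \eqref{transversal}.

Thus $\mu$ maps a neighbourhood of $x$, and hence the whole variety $U$, into the rational normal curve $\{c\,[t]\mid t\in l\}$. Identifying this curve with $l$ turns $\mu$ into the required morphism.
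\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,a)]
By (H), $\varphi_\sL$ extends to a morphism $\tilde\sL\to l\simeq\PP^1$ from a projective manifold, after blow-ups with smooth centres disjoint from $l$. The curve $l$ is a section. So the finite part of the Stein factorisation has a section and is an isomorphism, and the fibres are connected.
\end{proof}

Note that the general fibre of $\tilde\sL\to l$ is smooth and connected, hence irreducible.

\subsection{Structure of $X$}

\begin{proof}[Proof of Theorem~\ref{main}\,b)]
Since $s=r-1$ and $c>0$, Proposition~\ref{retraction} applies.

\smallskip
\emph{Step 1. Construction of $\varphi$.}
Let $E$ be the closure of $\varphi_\sL^{-1}(x)$. It is irreducible of dimension $r-1$, because $x$ is general on $l$. By Lemma~\ref{foci} and Proposition~\ref{retraction}, it is the only component of $\sL\cap\sF_x^{\sing}$ through $x$. As $s=r-1$, it is also one of the finitely many components of $\sF_x^{\sing}$. Containing a given component is a closed condition on the irreducible family of leaves of $\sF_x$, and $\sL$ is general. So $E$ lies in all the leaves of $\sF_x$, and it is the only component through $x$ of their intersection. In particular $E=:E_x$ depends only on $x$, and does so algebraically.

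Let $z\in E_x$ be close to $x$, so that $(w,z)$ is again general in $I$. The leaves $\sL_{w'}$ of $\sF_x$ with $w'$ close to $w$ contain $E_x$. They are also leaves of $\sF_z$, since $(w',z)\in I^0$. Hence $z\in E_x\subset\sL\cap\sF_z^{\sing}$, which gives
\begin{equation}\label{constant}
E_z=E_x.
\end{equation}

Let $Y$ be the normalisation of the closure of the set of points $[E_x]$ in the Hilbert scheme of $X$. Let $X'\subset Y\times X$ be the induced flat family; it is a variety. By \eqref{constant} the rational section $x\mapsto([E_x],x)$ of $X'\to X$ has dense image. So $X'\to X$ is birational and $\dim Y=n-r+1$. By (Z) it is an isomorphism over an open set $X^0$ whose complement has codimension at least two, and $l\subset X^0$ by (G). We obtain a flat morphism
\[
\varphi:X^0\to Y
\]
with irreducible general fibre. As $Y$ is normal, the extension given by (H) has connected fibres.

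\smallskip
\emph{Step 2. The image of $l$ is a quasi-line.}
Shrink $U$ so that $l\subset U\subset X^0$. The scheme $X'\times_Yl\subset l\times X$ is flat over $l$ with general fibre $E_t$. So it is a variety, namely the closure of the graph of $\varphi_\sL$. Therefore, for \emph{every} $t\in l$, the fibre $\varphi^{-1}(\varphi(t))$ is a subscheme of $\sL$ that coincides on $U$ with the scheme $\varphi_\sL^{-1}(t)$. Setting $l':=\varphi(l)$, we get in particular
\begin{equation}\label{restriction}
\varphi|_U=\varphi|_l\circ\varphi_\sL\qquad\text{and}\qquad\varphi^{-1}(l')=\sL\cap X^0.
\end{equation}

Since $\varphi_\sL$ is a retraction of the manifold $U$ onto $l$, its fibre over $t$ is smooth at $t$ and meets $l$ in the reduced point $t$. By flatness, the first property shows that $\varphi$ is smooth along $l$, so $Y$ is smooth along $l'$. The second shows that $\varphi$ maps $l$ isomorphically onto $l'$. Thus $\varphi$ is a rational fibration, and it restricts to $\varphi_\sL$ by \eqref{restriction}. Moreover $d\varphi$ induces a surjection $N|_l\to N_{l'/Y}$ between bundles of rank $c$. By Lemma~\ref{normal}, $l'$ is a quasi-line.

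\smallskip
\emph{Step 3. Computation of $e(Y,l')$.}
By \eqref{restriction}, $l'$ and $\sL$ determine each other. As the general quasi-line $l$ varies, the curves $l'$ thus form a family of dimension $\dim W=2c=h^0(l',N_{l'/Y})$, which is dense in the space of deformations of $l'$. The remaining deformations depend on fewer than $2c=2\dim Y-2$ parameters, so none of them joins two general points of $Y$.

Hence every deformation of $l'$ through $\varphi(x)$ and $\varphi(y)$ comes from a leaf. This leaf contains $x$ and $y$ by \eqref{restriction}, so it is $F_{x,y}$ by Lemma~\ref{birational}. This proves that $e(Y,l')=1$.
\end{proof}

\begin{remark}
The fibrations of \cite{IV03} have rationally connected general fibres. The usual argument (compare \cite[Section~4]{BH07}) gives the same here. Since $l$ is a quasi-line in $\tilde\sL$, any two points of a smooth fibre of $\tilde\sL\to\PP^1$ lie on a limit of deformations of $l$. This connected cycle consists of one section and of vertical rational curves, so its intersection with the fibre is connected. The fibre is therefore rationally chain connected and, being smooth, rationally connected \cite[IV.3.10]{Kol96}.
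\end{remark}

\subsection{An example}

The following example shows that Proposition~\ref{retraction} fails for $n-1-s=c/2$, and that Theorem~\ref{main}\,b) fails for $s=r$. In particular Assumption~\ref{symmetry} alone does not give the fibration asked for in \cite[Question~1.3]{BH11}.

\begin{example}
Let $X$ be the blow-up of $\PP^2\times\PP^2$ along the intersection $\Sigma$ of two general divisors of bidegree $(1,1)$. A general product of two lines $Q$ meets $\Sigma$ transversally in two points $p_1,p_2$. Let $C\subset Q$ be a general curve of bidegree $(1,1)$ through $p_1$, and let $l\subset\tilde Q\subset X$ be the strict transforms. Then $N_{l/\tilde Q}\simeq\sO_{\PP^1}(1)$ and $N_{\tilde Q/X}|_l\simeq\sO_{\PP^1}(1)^{\oplus2}$, so $l$ is a quasi-line.

The smooth curves of bidegree $(1,1)$ meeting $\Sigma$ form an irreducible family, and each lies in a unique product of lines. Two general points $x,y$ lie on a unique such product $Q$. They are therefore joined by exactly two quasi-lines, one for each $p_i$, and $F_{x,y}=\tilde Q$. So Assumption~\ref{symmetry} holds with $r=c=2$.

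In affine coordinates $(a,b)\in\C^2\times\C^2$ centred at $x$, the foliation $\sF_x$ is spanned by the Euler fields of the two factors. Its singular locus near $x$ is $\{a=0\}\cup\{b=0\}$, so $s=2$. For general $z\in Q$, the divisor $\mu(z)$ consists of the two distinct points where the rulings through $z$ meet $C$. Finally, two general leaves of $\sF_x$ meet only in $x$. Hence there is no fibration as in Theorem~\ref{main}\,b), since its fibre through $x$ would be a curve contained in both.
\end{example}

\end{document}
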